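\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}[section]
\newtheorem{example}{\it Example}[section]
\newcommand{\CM}{\mathbb{C}}
\newcommand{\Cq}{\mathbb{C}_{\hbar}}
\newcommand{\Qt}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\g}{\gamma}

\begin{document}
\title{An elementary proof of the quantum Morse lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Garay's Morse lemma in the Borel analytic Heisenberg algebra. One linear equation is solved by a geometric series, and one derivation is linearised by an explicit formula. We deduce that the perturbation series of an anharmonic oscillator are Borel analytic.
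\end{abstract}
\maketitle

\section*{Introduction}
This paper deals with the algebra $\Qt$ of power series in $a^\dag,a,\hbar$ whose Borel transform in $\hbar$ converges. The quantum Morse lemma says that an element of $\Qt$ with a non-degenerate critical point admits only trivial deformations (\cite{Garay}, Theorem 1). We prove it directly from the commutation relation. No result of microlocal analysis or of singularity theory is used, not even its classical limit, Vey's isochore Morse lemma (\cite{Vey,CV}).

The original proof combines the symbolic calculus of Boutet de Monvel and Kr\'ee (\cite{BK}), the Cauchy--Kovalevskaya theorem, the Brieskorn lattice, and a finiteness theorem for constructible complexes which rests on Houzel's theorem (\cite{Houzel}). The normal form of a single self-adjoint operator is due to Helffer and Sj\"ostrand (\cite{HS}). Non-self-adjoint versions were obtained by Hitrik and Zworski and by R\'eguer, as a step towards finer spectral results (\cite{HZ,Reguer}). These two papers first apply the classical lemma, then quantise it by a Fourier integral operator, and then remove the lower order terms by a further convergence argument.

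Our proof runs as follows. Let $E$ be the Euler derivation of the algebra. Given $f$, we find $H$ such that the derivation $D=E+\frac1\hbar[H,\cdot]$ sends $f$ to a function of $f$. An explicit automorphism conjugates $D$ to $E$, and it necessarily takes $f$ to a function of the harmonic oscillator. Both steps converge because of one combinatorial inequality.

Several ideas are borrowed. Deducing a normal form from the linearisation of an Euler-like vector field is the method of Bursztyn, Lima and Meinrenken (\cite{BLM}; see \cite{Meinrenken}, Section 2, for the Morse and Darboux lemmas). The linearisation itself is a variant of Poincar\'e's theorem. The equation for $H$ is the homological equation of \cite{Garay}, and we solve it in the manner of the Banach algebra proof of Weierstrass division (\cite{GR}). Our norm replaces the formal norm of \cite{BK}, and the relation between normal ordering and rook placements is known (\cite{Varvak}). The contribution of this paper is the choice of the norm, the direct solution of the homological equation, and the use of Euler-like derivations in $\Qt$. The complementary results of \cite{Garay} on degenerate critical points are neither used nor reproved.

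\section{The quantum Morse lemma}
\subsection{The algebra $\Qt\{t\}$}
We write $x=a^\dag$ and $y=a$. Thus $[y,x]=\hbar$, and the harmonic oscillator is $p^2+q^2=2xy+\hbar$. Let $\widehat\Qt[[t]]$ be the algebra of formal series
$$f=\sum c_{mnkl}\,x^my^n\hbar^kt^l,$$
in which $\hbar$ and $t$ are central. Monomials are always ordered in this way. The series is {\em Borel analytic} if $\sum c_{mnkl}\,x^my^n\hbar^kt^l/k!$, read in commuting variables, converges near the origin. Such series form the space $\Qt\{t\}$, and those without $t$ form $\Qt$. The same condition defines the spaces $\Cq\{t\}$ and $\Cq\{t,z\}$ of series in the commuting variables $\hbar,t$ and $\hbar,t,z$. For $u=\sum u_j(\hbar,t)z^j$ and $f$ without constant term, we put $u\circ f=\sum u_jf^j$.

We grade the algebra by
$$\deg x=\deg y=1,\qquad \deg\hbar=2,\qquad \deg t=3.$$
The component of degree $d$ of $f$ is denoted by $f^{(d)}$, and the {\em order} of $f$ is the least $d$ with $f^{(d)}\neq0$. As the commutation relation is homogeneous, the formula $Ef=\sum d\,f^{(d)}$ defines a derivation. We put $\{f,g\}=\frac1\hbar[f,g]$. The Leibniz rule gives
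\begin{equation}\label{E:weight}
\{xy,\,x^my^n\}=(m-n)\,x^my^n.
\end{equation}
All our automorphisms fix $\hbar$ and $t$ and preserve the order. They therefore commute with formal sums, and $\p(u\circ f)=u\circ\p(f)$.

\subsection{Statement of the theorem}
The {\em principal symbol} of $f_0\in\Qt$ is the holomorphic germ obtained by setting $\hbar=0$. It is of {\em Morse type} if the origin is a non-degenerate critical point. We take the critical value to be $0$; otherwise one subtracts it and centres the variable $z$ at that value.

\begin{theorem}\label{T:Morse}
Let $f=f_0+tg$ with $f_0\in\Qt$ and $g\in\Qt\{t\}$, and suppose that the principal symbol of $f_0$ is of Morse type.
\begin{enumerate}
\item There are an automorphism $\p$ of $\Qt\{t\}$ and a germ $u\in\Cq\{t,z\}$, both equal to the identity at $t=0$, such that $u\circ\p(f)=f_0$.
\item There are an automorphism $\p_1$ of $\Qt\{t\}$ and a germ $u_1\in\Cq\{t,z\}$ such that $u_1\circ\p_1(f)=p^2+q^2$.
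\end{enumerate}
\end{theorem}

The first part is Theorem 1 of \cite{Garay}. At $t=0$, the second part is the normal form of Helffer and Sj\"ostrand, without self-adjointness. Both are proved in Section \ref{S:proof}.

\section{Estimates in the $\Qt$-algebra}
\subsection{A family of norms}\label{SS:norms}
The integer
$$N(d,k)=k!\binom dk^2$$
counts the placements of $k$ non-attacking rooks on a $d\times d$ board. Fix $\e=1/100$. For $r>0$ and a monomial $P=x^my^n\hbar^kt^l$ of degree $d$, we set
$$\|P\|_r=\frac{\e^k\,r^d}{N(d,k)}.$$
For a series we set $\|\sum c_PP\|_r=\sum|c_P|\,\|P\|_r$. The series of finite norm form a Banach space $B_r$. Since
\begin{equation}\label{E:equiv}
(\e r/4)^d/k!\ \le\ \|P\|_r\ \le\ r^d/k!,
\end{equation}
the union of the $B_r$ is $\Qt\{t\}$. In particular $\Qt\{t\}$ is stable under $E$. If $f\in\Qt\{t\}$ has order $\nu$, then $\|f\|_r=O(r^\nu)$ as $r\to0$.

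We omit the index $r$ when it is fixed. A dot denotes the product of ordered series computed as if $x$ and $y$ commuted.

\begin{proposition}\label{P:norm}
Let $P=x^my^n\hbar^kt^l$ and $P'=x^{m'}y^{n'}\hbar^{k'}t^{l'}$.
\begin{enumerate}
\item[(a)] Removing one factor $x$ or $y$ from $P$ multiplies its norm by at most $4/r$.
\item[(b)] $\|PP'\|\le2\|P\|\,\|P'\|$ and $\|PP'-P\cdot P'\|\le2\e\|P\|\,\|P'\|$.
\item[(c)] $\|\{P,P'\}\|\le32\,r^{-2}(m+n)(m'+n')\,\|P\|\,\|P'\|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $d,d'$ be the degrees. Point (a) holds because $d\ge2k$, so that $N(d,k)/N(d-1,k)=d^2/(d-k)^2\le4$.

Normal ordering gives $PP'=\sum_{j\ge0}\Pi_j(P,P')$, where
$$\Pi_j(P,P')=\frac{\hbar^j}{j!}\,\partial_y^jP\cdot\partial_x^jP'
=j!\binom nj\binom{m'}j\,x^{m+m'-j}y^{n+n'-j}\hbar^{k+k'+j}t^{l+l'}.$$
Cut a square board of side $d+d'$ into four blocks, the diagonal ones having sides $d$ and $d'$. Place $k$ rooks in the upper left block and $k'$ rooks in the lower right block. The upper right block then has $d-k\ge n$ free rows and $d'-k'\ge m'$ free columns, and we place $j$ more rooks there. Different choices give different placements, so
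$$N(d,k)\,N(d',k')\;j!\binom nj\binom{m'}j\ \le\ N(d+d',k+k'+j).$$
This says that $\|\Pi_j(P,P')\|\le\e^j\|P\|\,\|P'\|$. As $\Pi_0(P,P')=P\cdot P'$, summing over $j$ gives (b).

For $j\ge1$ we have $\Pi_j(P,P')=\frac{\hbar}{j}\Pi_{j-1}(\partial_yP,\partial_xP')$, and the terms $\Pi_0$ cancel in a commutator. Hence
$$\|\{P,P'\}\|\le2\|\partial_yP\|\,\|\partial_xP'\|+2\|\partial_xP\|\,\|\partial_yP'\|.$$
By (a), the right-hand side is at most $32r^{-2}(nm'+mn')\|P\|\,\|P'\|$, which gives (c).
\end{proof}

By bilinearity, (b) holds for all elements of $B_r$. Thus $\Qt\{t\}$ is an algebra.

\begin{corollary}\label{C:subst}
Let $X,Y\in\Qt\{t\}$ have no constant term. If $\sum c_{mnkl}\,x^my^n\hbar^kt^l$ is Borel analytic, then so is $\sum c_{mnkl}\,X^mY^n\hbar^kt^l$. In particular, $u\circ X\in\Qt\{t\}$ for every $u\in\Cq\{t,z\}$.
\end{corollary}
\begin{proof}
We have $\|X^mY^n\hbar^kt^l\|_r\le(2\|X\|_r)^m(2\|Y\|_r)^n\,r^{2k+3l}/k!$, and $\|X\|_r,\|Y\|_r$ tend to $0$ with $r$. For the last assertion, rename $z$ as $x$.
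\end{proof}

\subsection{Linearisation of Euler-like derivations}
\begin{proposition}\label{P:linear}
Let $H\in\Qt\{t\}$ have order at least $3$, and put $D=E+\{H,\cdot\}$. There is an automorphism $\p_H$ of $\Qt\{t\}$ such that $\p_HD=E\p_H$. It changes a homogeneous element only by terms of higher degree.
\end{proposition}
\begin{proof}
Write $V=\{H,\cdot\}=\sum_{i\ge1}V_i$, where $V_i=\{H^{(i+2)},\cdot\}$ raises the degree by $i$. For a non-empty sequence $I=(i_1,\dots,i_\mu)$ of positive integers, put
$$\pi_I=i_1(i_1+i_2)\cdots(i_1+\dots+i_\mu)\ \ge\ \mu!.$$
We define two operators on formal series:
\begin{equation}\label{E:phi}
\p=1+\sum_I\frac{V_{i_1}\cdots V_{i_\mu}}{\pi_I},\qquad
\psi=1+\sum_I(-1)^\mu\,\frac{V_{i_\mu}\cdots V_{i_1}}{\pi_I}.
\end{equation}
They fix $\hbar$ and $t$. They are bijective, because $\p-1$ and $\psi-1$ raise the order. Taking the commutator with $E$ multiplies the term of index $I$ by $i_1+\dots+i_\mu$, which is the last factor of $\pi_I$. Therefore $[E,\p]=\p V$ and $[E,\psi]=-V\psi$, that is,
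$$E\p=\p D,\qquad D\psi=\psi E.$$

Let $P,P'$ be homogeneous of degrees $d,d'$. The series $\p\psi(P)$ is an eigenvector of $E$, so it equals its initial term $P$. Thus $\psi=\p^{-1}$. Since $D$ is a derivation, $\psi(P)\psi(P')$ is an eigenvector of $D$ with eigenvalue $d+d'$. Its image under $\p$ is then an eigenvector of $E$, and equals its initial term $PP'$. So $\psi(P)\psi(P')=\psi(PP')$, and $\p$ is an automorphism of $\widehat\Qt[[t]]$.

We turn to convergence. The norms $\|H^{(i)}\|_1$ grow at most geometrically. By Proposition \ref{P:norm}(c), there is a constant $A$ such that, for all $i\ge1$ and all $P$ homogeneous of degree $d$,
$$\|V_iP\|_1\le32\,(i+2)\,\|H^{(i+2)}\|_1\,d\,\|P\|_1\le A^i\,d\,\|P\|_1.$$
Take a term of (\ref{E:phi}) with $i_1+\dots+i_\mu=j$. Its value on $P$ has degree $d+j$ and norm at most
$$A^j\,\frac{(d+j)^\mu}{\mu!}\,\|P\|_1\le A^je^{d+j}\,\|P\|_1.$$
There are at most $2^j$ such terms. Consequently, whenever $4eAr\le1$,
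$$\|\p(P)\|_r,\ \|\psi(P)\|_r\ \le\ \sum_{j\ge0}(2eAr)^j(er)^d\,\|P\|_1\ \le\ 2\|P\|_{er}.$$
Both operators therefore map $B_{er}$ to $B_r$ for all small $r$, and we take $\p_H=\p$.
\end{proof}

\section{Proof of the quantum Morse lemma (Theorem \ref{T:Morse})}\label{S:proof}
\subsection{The quadratic part}
The quadratic part of the principal symbol of $f_0$ factors as $\kappa\,\ell_1\ell_2$, where $\kappa\ne0$ and $\ell_1,\ell_2$ are linear forms in $x,y$ with determinant $1$. Then $[\ell_2,\ell_1]=\hbar$, so the substitution $(x,y)\mapsto(\ell_1,\ell_2)$ defines an automorphism $\alpha$ of $\widehat\Qt[[t]]$. By Corollary \ref{C:subst}, $\alpha^{\pm1}$ preserve $\Qt\{t\}$. For some $c\in\CM$, we have
$$\alpha^{-1}(f)=\kappa\,xy+c\hbar+(\text{terms of degree}\ge3).$$
By the same corollary, the substitution $z\mapsto\kappa z+c\hbar$ and its inverse preserve $\Cq\{t,z\}$. These changes do not involve $t$, so it is enough to prove the theorem for
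\begin{equation}\label{E:form}
f=xy+R,\qquad R\in\Qt\{t\}\text{ of order at least }3.
\end{equation}

\subsection{The homological equation}
\begin{lemma}\label{L:homol}
Let $f$ be of the form (\ref{E:form}), and let $\g\in\Qt\{t\}$ have order at least $\nu$. There are $H\in\Qt\{t\}$ of order at least $\nu$ and $w\in\Cq\{t,z\}$ such that
$$\g=\{f,H\}+w\circ f.$$
\end{lemma}
\begin{proof}
Since $\|ER\|_r=O(r^3)$, we can fix $r$ such that $\g\in B_r$ and $K\|ER\|\le1/8$, where $K=32r^{-2}$. Define a linear operator $T$ on series by its values on the monomials $P=x^my^n\hbar^kt^l$:
$$TP=\begin{cases}
P&\text{if }m=n=0,\\
\{f,P\}/(m-n)&\text{if exactly one of $m,n$ is zero},\\
P^\flat f&\text{if }m,n\ge1,\text{ where }P^\flat=x^{m-1}y^{n-1}\hbar^kt^l.
\end{cases}$$
This operator does not lower the order. We claim that $\|TP-P\|\le\frac12\|P\|$.

In the second case, (\ref{E:weight}) gives $TP-P=\{R,P\}/(m-n)$. Here $|m-n|=m+n$, so Proposition \ref{P:norm}(c) yields
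$$\|TP-P\|\le K\|ER\|\,\|P\|\le\tfrac18\|P\|.$$
In the third case, $TP-P=\big(P^\flat(xy)-P^\flat\cdot(xy)\big)+P^\flat R$. We have $\|P^\flat\|\le\frac K2\|P\|$ by (a). As $\|xy\|=r^2$ and $\|R\|\le\|ER\|$, point (b) yields
$$\|TP-P\|\le K\big(\e r^2+\|R\|\big)\|P\|\le\big(32\e+\tfrac18\big)\|P\|\le\tfrac12\|P\|.$$

The claim shows that $T$ is invertible on $B_r$. Its inverse $\sum_j(1-T)^j$ has norm at most $2$ and does not lower the order. Sort the monomials of $T^{-1}\g$ according to the three cases and apply $T$. We obtain
$$\g=w_0+\{f,H_0\}+\g_1f,\qquad\|w_0\|,\|H_0\|\le2\|\g\|,\quad\|\g_1\|\le K\|\g\|,$$
with $w_0\in\Cq\{t\}$. The orders of $H_0$ and $\g_1$ are at least $\nu$ and $\nu-2$.

Decompose $\g_1$ in the same way, and continue with the same $r$. This gives
$$\g_j=w_j+\{f,H_j\}+\g_{j+1}f,\qquad\|w_j\|_r,\|H_j\|_r\le2K^j\|\g\|_r,$$
with $H_j$ of order at least $\nu-2j$. Multiply on the right by $f^j$ and sum over $j$. Since $\{f,H_j\}f^j=\{f,H_jf^j\}$ and $f^j$ has order $2j$, the formal series
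$$H=\sum_jH_jf^j,\qquad w=\sum_jw_jz^j$$
solve the equation, and $H$ has order at least $\nu$. The bound on $w_j$ and (\ref{E:equiv}) show that $w\in\Cq\{t,z\}$. Finally, for $s\le r$,
$$\|H_jf^j\|_s\le2\|\g\|_r\,(2K\|f\|_s)^j,$$
so $H\in B_s$ as soon as $2K\|f\|_s<1$.
\end{proof}

\begin{remark}
On a monomial, the perturbation $\{R,\cdot\}$ costs a factor $m+n$, while inverting $\{xy,\cdot\}$ gains only a factor $|m-n|$. Division by $f$ leaves only the monomials for which the two factors agree. This is why no derivative is lost.
\end{remark}

\subsection{End of the proof}\label{SS:end}
Call a series {\em diagonal} if $m=n$ in each of its monomials. By (\ref{E:weight}), this means that it commutes with $xy$. Diagonal series commute with one another, since $x^ny^n=\prod_{0\le i<n}(xy-i\hbar)$.

\smallskip
{\em Step 1: $f$ can be made diagonal.} The series $Ef-2f$ has order at least $3$. Lemma \ref{L:homol} gives $H$ of order at least $3$ and $w$ such that
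\begin{equation}\label{E:key}
Ef-2f=\{f,H\}+w\circ f.
\end{equation}
For $D=E+\{H,\cdot\}$, this reads $Df=2f+w\circ f$. Hence $[Df,f]=0$. By Proposition \ref{P:linear}, the series $F=\p_H(f)$ is again of the form (\ref{E:form}) and satisfies
$$[EF,F]=0.$$
Let $d\ge3$, and assume that the components of $F$ of degree less than $d$ are diagonal. In degree $d+2$, the last equation becomes
$$0=\sum_{i+j=d+2}i\,[F^{(i)},F^{(j)}]=(d-2)\,[F^{(d)},xy].$$
So $F^{(d)}$ is diagonal, and by induction so is $F$.

\smallskip
{\em Step 2: every diagonal $G\in\Qt\{t\}$ equals $u\circ F$ for some $u\in\Cq\{t,z\}$.} Lemma \ref{L:homol}, applied to $F$, gives $G-u\circ F=\{F,L\}$ for some $u$ and $L$. The left-hand side is diagonal. The operator $\{F,\cdot\}$ preserves each eigenspace of $\{xy,\cdot\}$ and vanishes on diagonal series, so the right-hand side contains no diagonal monomial. Both sides are therefore zero.

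\smallskip
{\em Step 3: conclusion.} Taking $G=2xy+\hbar$ proves part (2). For part (1), take $G=F_0:=F|_{t=0}$, and let $\p_0$ be the automorphism attached by Proposition \ref{P:linear} to $H|_{t=0}$. Formula (\ref{E:phi}) shows that $\p_0$ preserves $\Qt$ and agrees with $\p_H$ modulo $t$. Hence $\p_0(f_0)=F_0$, and $\p=\p_0^{-1}\p_H$ is the identity at $t=0$. Moreover
$$u\circ\p(f)=\p_0^{-1}(u\circ F)=\p_0^{-1}(F_0)=f_0.$$
Setting $t=0$ in $u\circ F=F_0$ gives $(u|_{t=0}-z)\circ F_0=0$. The initial term of $F_0$ is $xy$, whose powers are independent over $\CM[\hbar]$, so $u|_{t=0}=z$. The proof of Theorem \ref{T:Morse} is complete. \qed

\begin{example}
For $f=xy+t(x+y)$, Equation (\ref{E:key}) holds with $H=2t(x-y)$ and $w=-4t^2$. Formula (\ref{E:phi}) gives $\p_H(x)=x-t$ and $\p_H(y)=y-t$, so that $F=xy-t^2$.
\end{example}

\section{Borel analyticity of the perturbation series}
As $p^2+q^2=2xy+\hbar$, a perturbed harmonic oscillator may be written, up to an affine change, as $f=xy+tg$ with $g\in\Qt\{t\}$. Its perturbative eigenvectors have poles in $\hbar$. Following \cite{Garay}, we remove them by putting $t=\hbar\tau$. Then $f$ acts on $\CM[[x,\hbar,\tau]]$, with $y=\hbar\partial_x$, and we look for eigenvalues in $\CM[[\hbar,\tau]]$. The $n$-th {\em perturbation series} is the eigenvalue of an eigenvector which reduces to $x^n$ at $\tau=0$.

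\begin{theorem}[\cite{Garay}]\label{T:spectrum}
There is a germ $v\in\Cq\{t,z\}$ such that the eigenvalues of $f$ are the series $v(t,n\hbar)$, $n\ge0$. The series $v(t,n\hbar)$ is the $n$-th perturbation series. It belongs to $\Cq\{t\}$ and has an eigenvector which is Borel analytic in $(x,\hbar,\tau)$.
\end{theorem}
\begin{proof}
Here $Ef-2f=t(g+Eg)$. Applying Lemma \ref{L:homol} to $g+Eg$ and multiplying by $t$, we solve (\ref{E:key}) with $H$ divisible by $t$. By Step 1, $\p_H(f)$ is diagonal. Step 2, with $xy$ in place of $F$, gives $\p_H(f)=v\circ(xy)$ with $v\in\Cq\{t,z\}$.

Give $\tau$ degree $1$. Subsection \ref{SS:norms} applies to $\Qt\{\tau\}$, since the value of $\deg t$ plays no role there. The series $h=H/\hbar$ lies in $\Qt\{\tau\}$ and is divisible by $\tau$. Put
$$U=1+\sum_I\frac{h^{(i_1)}\cdots h^{(i_\mu)}}{\pi_I}.$$
We have $\|U\|_r\le\sum_{\mu\ge0}(2\|h\|_r)^\mu$, so $U\in\Qt\{\tau\}$. By Corollary \ref{C:subst}, $U^{-1}\in\Qt\{\tau\}$ as well. As for (\ref{E:phi}), we find $EU=Uh$, whence $E(UXU^{-1})=U(DX)U^{-1}$ for every $X$. For homogeneous $P$, the series $U\p_H^{-1}(P)U^{-1}$ is thus an eigenvector of $E$, and equals its initial term $P$. So $\p_H$ is conjugation by $U$, and
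$$f=U^{-1}\,\big(v\circ(xy)\big)\,U.$$

The operator $v\circ(xy)$ multiplies $x^n$ by $v(t,n\hbar)$. Suppose that $f\xi=\lambda\xi$ with $\xi\neq0$. Then $\lambda=v(t,n\hbar)$ for each $n$ such that $x^n$ occurs in $U\xi$, because $\CM[[\hbar,\tau]]$ is a domain. Since $U=1$ at $\tau=0$, this identifies the $n$-th perturbation series. It lies in $\Cq\{t\}$ by Corollary \ref{C:subst}. An eigenvector is obtained by applying $U^{-1}$ to $x^n$, that is, by deleting from the product $U^{-1}x^n\in\Qt\{\tau\}$ the monomials which contain $y$. It is therefore Borel analytic.
\end{proof}

\end{document}
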